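\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\RK}{RK}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\GKK}{\widehat{\textsc{kk}}}
\newcommand*{\Grd}{\mathcal G}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Cz}{\mathrm C_0}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
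\newcommand*{\Sphere}{\mathbb S}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\pr}{\mathrm{pr}}
\newcommand*{\tZ}{\times_Z}
\newcommand*{\inpro}{\mathbin{\#}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{When correspondences compute equivariant Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerson and Meyer showed that their topological bivariant \(\K\)-theory for a proper groupoid agrees with Kasparov theory if the source space is stably a manifold with boundary and its vector bundles are subtrivial. We find the exact condition. The two theories agree for all target spaces and all coefficient algebras if and only if the source is a retract, in the category of correspondences, of an equivariant Euclidean neighbourhood retract. Coefficients may be omitted from this statement for compact spaces with a compact group action, for finite-dimensional spaces with a finite group action, and for all spaces without a group action.

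The condition holds for compact equivariant absolute neighbourhood retracts of compact groups and for finite-dimensional, locally finite simplicial complexes with a finite group action. It fails for the Cantor set and for a one-dimensional manifold with a circle action. We also describe Kasparov theory by correspondences for a large class of spaces with no local regularity at all.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Correspondences turn computations in Kasparov theory into geometry. They go back to the description of \(\K\)-homology by Baum and Douglas~\cite{BD} and its bivariant version by Connes and Skandalis~\cite{CS}. Emerson and Meyer~\cite{EM} built an equivariant theory of this kind for a proper groupoid~\(\Grd\) with object space~\(Z\). In standard form, their cycles from \(X\) to~\(Y\) consist of a \(\K\)-oriented \(\Grd\)-vector bundle~\(E\) over~\(Z\), an open subset \(M\subseteq E\tZ Y\), a map \(b\colon M\to X\), and a \(\K\)-theory class on~\(M\) with \(X\)-compact support. These cycles form a category, which comes with a functor
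\begin{equation}
\label{eq:compare}
\GKK^*_\Grd(X,Y)\to\KK^\Grd_*\bigl(\Cz(X),\Cz(Y)\bigr).
\end{equation}
Our goal is to decide when this map is bijective.

The main theorem of~\cite{EM}, Corollary~4.3 there, gives bijectivity for all~\(Y\) under two hypotheses. First, \(X\) must admit a normally non-singular map to \(Z\times[0,\infty)\); this makes it stably a bundle of manifolds with boundary. Secondly, each \(\Grd\)-vector bundle on~\(X\) must be a direct summand of one pulled back from~\(Z\); this fails already for the trivial circle action on an infinite discrete set. The proof needs a symmetric dual for~\(X\), and the case of simplicial complexes with a finite group action is left open in \cite[\S5]{EM}.

Singular spaces have been treated in \(\K\)-homology, using the cycles of Baum and Douglas. Baum, Higson and Schick deal with finite CW-complexes~\cite{BHS1} and with cocompact proper CW-complexes for discrete groups~\cite{BHS2}. Baum, Oyono-Oyono, Schick and Walter~\cite{BOSW} deal with compact equivariant Euclidean neighbourhood retracts (ENRs) for compact Lie groups. Raven~\cite{Raven} studies a bivariant theory for discrete groups. All these results give sufficient conditions, and we know of no earlier converse.

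One would like \eqref{eq:compare} to be bijective for all~\(X\). This is false, and the obstruction lies in a single morphism. Call a correspondence \emph{split} if \(M=U\tZ Y\) for an open subset \(U\subseteq E\) and \(b\) depends only on the coordinate in~\(U\). Call~\(X\) \emph{tame} if its identity correspondence is equivalent to a split one.

Our main result, Theorem~\ref{the:main}, says that the following are equivalent for every proper groupoid and every space~\(X\): the space is tame; it is a retract of an ENR in the category of correspondences; the map \eqref{eq:compare} is bijective for all~\(Y\), with coefficients in any separable \(\Grd\)-\(\mathrm C^*\)-algebra. Coefficients cannot be left out of this equivalence in general (Example~\ref{exa:not_open}). They can be left out if \(\Grd\) is the trivial group, if \(\Grd\) is a compact group and \(X\) is compact, or if \(X\) has an open anchor map and embeds in a vector bundle over~\(Z\) (Theorem~\ref{the:no_coefficients}).

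Tameness is easy to verify. Every ENR is tame, which removes both hypotheses of~\cite{EM}. So is every equivariant absolute neighbourhood retract (ANR) that satisfies one of two finiteness conditions (Theorem~\ref{the:ANR}). This covers all compact ANRs for compact groups, of any dimension and with any number of orbit types, and it covers the simplicial complexes mentioned above.

Each kind of hypothesis in these results is needed. A compact space for which \eqref{eq:compare} is always bijective has a weak form of local contractibility. There are counterexamples of infinite dimension, and of dimension one with infinitely many orbit types. And the theorem for ANRs of compact type holds for a given groupoid if and only if that groupoid has enough vector bundles. Even so, correspondences still compute Kasparov theory for many spaces that are not tame, once \(X\) is replaced by a suitable ENR (Theorem~\ref{the:model}).

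Our inverse for \eqref{eq:compare} is modelled on the second Poincar\'e duality isomorphism of Kasparov~\cite{Kasparov} and Emerson and Meyer~\cite{EMdual,EM}. Tameness is close to one of the conditions in \cite[\S3.2]{EM}. The new point is that this one condition suffices, is necessary, and can be checked without a dual. An inverse built from a retraction also appears in~\cite{BOSW}. Our use of a Thom class along an embedded neighbourhood retract follows Dold and Puppe~\cite{DP}, and the replacement of~\(X\) by an ENR is a form of the Alexander duality used in Steenrod homology~\cite{KKS}.

\section{Correspondences}
\label{sec:correspondences}

We fix conventions, add coefficient algebras to the definition of a correspondence, and then compute products with split correspondences.

Throughout, \(\Grd\) is a proper, second countable, locally compact Hausdorff groupoid with Haar system and object space~\(Z\). Its isotropy group at~\(z\) is~\(\Grd_z^z\). A \emph{space} is a second countable, locally compact Hausdorff \(\Grd\)-space, and all anchor maps are called~\(\varrho\). Maps and homotopies are equivariant. Open and closed subsets are invariant, but compact subsets need not be. A space is \emph{\(\Grd\)-compact} if its orbit space is compact.

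Each space~\(X\) has an \emph{exhaustion function}, that is, an invariant continuous function \(h\colon X\to[0,\infty)\) that is proper on \(\Grd\backslash X\). Since \(\Grd\) is proper,
\begin{equation}
\label{eq:compact}
\{x\in X\mid \varrho(x)\in L,\ h(x)\le c\}\quad\text{is compact for compact \(L\subseteq Z\) and \(c\in\R\).}
\end{equation}

The range fibres of~\(\Grd\) carry a continuous invariant family of compactly supported probability measures \cite[Lemma 2.16]{EMemb}, so we may average over~\(\Grd\). Consider an equivariant continuous field of Banach spaces over~\(X\), and a vector in the fibre at~\(x\) that is fixed by the stabiliser of~\(x\). This vector extends to an equivariant continuous section: spread it over the closed orbit of~\(x\), extend continuously, and average, as in \cite[Proposition 2.17]{EMemb}.

Vector bundles over~\(Z\) are equivariant and of bounded rank, and we identify them with their total spaces. Each is a direct summand of a complex one of constant rank. An \emph{oriented bundle} is a \(\K\)-oriented vector bundle~\(E\) over~\(Z\) of constant even rank. Its Thom class \(\tau_E\in\KK^\Grd_0(\Cz(Z),\Cz(E))\) is invertible. For an open subset \(M\subseteq E\tZ Y\), let
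\[
\pi_M\in\KK^\Grd_0\bigl(\Cz(M),\Cz(Y)\bigr)
\]
be the inclusion into \(\Cz(E\tZ Y)\) followed by the inverse Thom isomorphism.

We use Le Gall's equivariant Kasparov theory~\cite{LeGall}, graded by~\(\Z/2\). Kasparov products are written~\(\otimes\), from left to right. The pull-back of a class~\(\alpha\) from \(\Grd\) to \(\Grd\ltimes U\) is written \(U\tZ\alpha\). An overline denotes the forgetful functor to~\(\KK^\Grd\); other forgetful functors are suppressed.

\subsection{Correspondences with coefficients}

Let \(B\) be a separable \(\Grd\)-\(\mathrm C^*\)-algebra and put \(\Cz(M,B)\defeq\Cz(M)\otimes_{\Cz(Z)}B\). Given a map \(b\colon M\to X\), let
\[
\RK^*_X(M;B)\defeq\KK^{\Grd\ltimes X}_*\bigl(\Cz(X),\Cz(M,B)\bigr).
\]
We drop~\(B\) from the notation if \(B=\Cz(Z)\). By \cite[Theorem 3.8]{EMK}, \(\RK^0_X(M)\) consists of the homotopy classes of equivariant families of Fredholm operators on~\(M\) that are unitary outside a closed subset on which \(b\) is proper. We call such a subset a \emph{support} of the class. The class comes from any open neighbourhood of its support.

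\begin{definition}
\label{def:correspondence}
A \emph{correspondence} from \(X\) to~\(Y\) with coefficients~\(B\) and degree~\(j\) is a quadruple \((E,M,b,\xi)\), where \(E\) is an oriented bundle, \(M\subseteq E\tZ Y\) is open, \(b\colon M\to X\) is a map, and \(\xi\in\RK^j_X(M;B)\). We call~\(b\) the \emph{backward map}.

A \emph{bordism} is a correspondence from \(X\) to \(Y\times[0,1]\); it relates its restrictions to \(0\) and~\(1\). The \emph{Thom modification} of \((E,M,b,\xi)\) by an oriented bundle~\(V\) is
\[
\bigl(E\oplus V,\ M\tZ V,\ b\circ\pr_M,\ \xi\otimes(M\tZ\tau_V)\bigr).
\]
Let \(\sim\) be the equivalence relation generated by isomorphism, bordism and Thom modification, and let \(\GKK^*_\Grd(X,Y;B)\) be the set of equivalence classes.
\end{definition}

For \(B=\Cz(Z)\), these are the special correspondences of~\cite{EM}. It is shown in \cite[\S2.4]{EM} that every correspondence is equivalent to a special one, and that two special ones are equivalent if and only if they have specially bordant Thom modifications. A further Thom modification makes all ranks constant and even. So we recover the group \(\GKK^*_\Grd(X,Y)\).

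For \(\Psi=(E,M,b,\xi)\), put \(\KK(\Psi)\defeq\overline\xi\otimes\pi_M\). A bordism gives a homotopy of Kasparov cycles, and the Thom class in a Thom modification cancels against its inverse. Hence we get a map
\begin{equation}
\label{eq:compare_B}
\GKK^*_\Grd(X,Y;B)\to\KK^\Grd_*\bigl(\Cz(X),\Cz(Y,B)\bigr),
\end{equation}
which is \eqref{eq:compare} for \(B=\Cz(Z)\).

Let \(\Phi=(E_1,M_1,b_1,\xi_1)\) go from \(X\) to~\(X'\) without coefficients, and let \(\Psi=(E_2,M_2,b_2,\xi_2)\) go from \(X'\) to~\(Y\) with coefficients~\(B\). Their product is
\[
\Phi\inpro\Psi\defeq\bigl(E_1\oplus E_2,\ M_1\times_{X'}M_2,\ b_1\circ\pr_{M_1},\ \xi_1\otimes(M_1\times_{X'}\xi_2)\bigr).
\]
Here \(M_1\times_{X'}M_2\) is the open set of \((e_1,e_2,y)\) with \((e_2,y)\in M_2\) and \((e_1,b_2(e_2,y))\in M_1\).

Without coefficients, this product makes \(\GKK_\Grd\) a category and \eqref{eq:compare} a functor \cite[\S2.5 and Theorem 4.2]{EM}. A proper map \(f\colon X'\to X\) gives a correspondence \(f^*\defeq(0,X',f,1)\) from \(X\) to~\(X'\), and a proper homotopy gives a bordism.

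With coefficients, we need only two properties. The identity \(\Id_{X'}=(0,X',\mathrm{id},1)\) satisfies \(\Id_{X'}\inpro\Psi=\Psi\). And \(\Phi\sim\Phi'\) implies \(\Phi\inpro\Psi\sim\Phi'\inpro\Psi\). Indeed, the formula above turns a bordism in the first factor into a bordism. It turns a Thom modification into a Thom modification because the even class~\(\tau_V\) commutes with exterior products.

\begin{lemma}
\label{lem:extend}
Let \(M'\subseteq M\) be open and let \(\xi'\in\RK^*_X(M';B)\) have image~\(\xi\) in \(\RK^*_X(M;B)\). Then \((E,M',b|_{M'},\xi')\sim(E,M,b,\xi)\).
\end{lemma}

\begin{proof}
We use the bordism from \cite[\S2.3]{EM}. Its underlying space is \(M'\times\{0\}\cup M\times(0,1]\). Its class is the pull-back of~\(\xi'\) to the open subset \(M'\times[0,1]\), extended by zero.
\end{proof}

\subsection{Split correspondences}

\begin{definition}
\label{def:tame}
Let \(U\) be an open subset of an oriented bundle~\(E\), let \(r\colon U\to X\) be a map, and let \(\xi\in\RK^*_X(U\tZ Y;B)\), where \(U\tZ Y\) is a space over~\(X\) via \(r\circ\pr_U\). Correspondences of the form
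\[
[U,r,\xi]\defeq(E,\ U\tZ Y,\ r\circ\pr_U,\ \xi)
\]
are called \emph{split}. A space~\(X\) is \emph{tame} if \(\Id_X\) is equivalent to a split correspondence.
\end{definition}

Unlike a general correspondence, a split one can be multiplied by an arbitrary Kasparov class. Let \(\Theta=[U,r,\theta]\) go from \(X\) to~\(X'\), with degree~\(0\) and without coefficients. For \(\alpha\in\KK^\Grd_*(\Cz(X'),\Cz(Y,B))\), define
\[
\Theta\cdot\alpha\defeq[U,r,\theta\otimes(U\tZ\alpha)].
\]
This makes sense because \(U\tZ\alpha\) is \(\Grd\ltimes U\)-equivariant, hence \(\Grd\ltimes X\)-equivariant via~\(r\).

\begin{lemma}
\label{lem:split}
In this situation, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\KK(\Theta\cdot\alpha)=\KK(\Theta)\otimes\alpha\).
\item \(\Theta\inpro\Psi\sim\Theta\cdot\KK(\Psi)\) for each correspondence~\(\Psi\) from \(X'\) to~\(Y\) with coefficients~\(B\).
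\item \(\Phi\inpro\Theta\) is split for each correspondence~\(\Phi\) with target~\(X\).
\end{enumerate}
\end{lemma}

\begin{proof}
The class \(\pi_{U\tZ Y}\) is the exterior product of \(\pi_U\in\KK^\Grd_0(\Cz(U),\Cz(Z))\) with the identity on~\(Y\). Since exterior products commute,
\[
\KK(\Theta\cdot\alpha)=\overline\theta\otimes\overline{(U\tZ\alpha)}\otimes\pi_{U\tZ Y}
=\overline\theta\otimes\pi_{U\tZ X'}\otimes\alpha.
\]
This is~(a).

For~(b), let \(\Psi=(V,M,b,\xi)\). Since \((U\tZ X')\times_{X'}M=U\tZ M\), we have
\[
\Theta\inpro\Psi=\bigl(E\oplus V,\ U\tZ M,\ r\circ\pr_U,\ \theta\otimes(U\tZ\overline\xi)\bigr).
\]
The backward map no longer involves~\(b\). So it extends to \(U\tZ V\tZ Y\), and Lemma~\ref{lem:extend} lets us enlarge \(U\tZ M\) to this space. The inclusion of \(\Cz(M)\) into \(\Cz(V\tZ Y)\) has the class \(\pi_M\otimes(Y\tZ\tau_V)\). Hence the enlarged correspondence carries the class
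\[
\theta\otimes\bigl(U\tZ(\overline\xi\otimes\pi_M)\bigr)\otimes(U\tZ Y\tZ\tau_V).
\]
Thus it is the Thom modification of \(\Theta\cdot\KK(\Psi)\) by~\(V\).

For~(c), let \(\Phi=(E_1,M_1,b_1,\xi_1)\), and let \(U_1\) be the open set of \((e,u)\in E_1\tZ U\) with \((e,r(u))\in M_1\). The product lives on \(U_1\tZ X'\), and its backward map is \((e,u,x')\mapsto b_1(e,r(u))\).
\end{proof}

\begin{corollary}
\label{cor:retract}
A retract of a tame space in the category \(\GKK^0_\Grd\) is tame.
\end{corollary}

\begin{proof}
Let \(\Id_X\sim\Phi\inpro\Phi'\) factor through~\(X'\), and let \(\Id_{X'}\sim\Theta\) with \(\Theta\) split. Then \(\Phi'\sim\Theta\inpro\Phi'\) is equivalent to a split correspondence by~(b). So is \(\Phi\inpro\Phi'\) by~(c).
\end{proof}

\section{Tame spaces}
\label{sec:tame}

We now show that neighbourhood retracts are tame, first in finite dimensions and then by approximation in general. A \emph{Hilbert bundle} is an equivariant continuous field of separable complex Hilbert spaces over~\(Z\), identified with its total space. It need not be locally trivial or locally compact.

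\begin{definition}
A space~\(X\) is an \emph{ENR} if there are an open subset~\(O\) of a vector bundle over~\(Z\) and maps \(i\colon X\to O\) and \(r\colon O\to X\) with \(ri=\mathrm{id}_X\). It is an \emph{ANR} if the same holds with a Hilbert bundle in place of the vector bundle.
\end{definition}

Open subsets of ENRs are ENRs, and so are products of ENRs with intervals.

\begin{lemma}
\label{lem:tube}
Let \(O\) be open in a Hilbert bundle~\(\Hils\), let \(i\colon X\to O\) and \(r\colon O\to X\) be maps, and let \(h\) be an exhaustion function on~\(X\). There is an invariant continuous function \(\epsilon\colon X\to(0,1]\) such that
\[
i(x)+v\in O\qquad\text{and}\qquad\abs{h(r(i(x)+v))-h(r(i(x)))}\le1
\]
for all \(v\in\Hils_{\varrho(x)}\) with \(\norm v\le\epsilon(x)\).
\end{lemma}

\begin{proof}
By continuity, a constant radius works near any given point. It also works on the saturation of that neighbourhood. Combine these constants with a partition of unity on \(\Grd\backslash X\).
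\end{proof}

\subsection{Euclidean neighbourhood retracts}

\begin{theorem}
\label{the:ENR}
Let \(U\) be open in a vector bundle~\(E\) over~\(Z\). Let \(i\colon X\to U\) and \(r\colon U\to X\) be maps such that \(ri\) is properly homotopic to the identity. Then \(X\) is tame. In particular, every ENR is tame.
\end{theorem}

\begin{proof}
We may assume that \(E\) is complex and of constant rank, by passing to a larger bundle and to the preimage of~\(U\) under a linear projection. Choose an invariant inner product, and choose \(h\) and~\(\epsilon\) as in Lemma~\ref{lem:tube}. Let \(\Delta\subseteq\bar\Delta\subseteq E\tZ X\) be the open and closed disc bundles of radius~\(\epsilon\), and let \(p\colon\bar\Delta\to X\) be the projection.

Let \(F(v,x)\) be Clifford multiplication by \(v/\epsilon(x)\) on the exterior algebra of~\(E_{\varrho(x)}\). Then \(F^2-1\) is a scalar function that vanishes on \(\bar\Delta\setminus\Delta\). If \(b\colon\bar\Delta\to X\) is any proper map, then \((F^2-1)\cdot(f\circ b)\in\Cz(\Delta)\) for all \(f\in\Cz(X)\). So \(F\) defines a class in \(\RK^0_X(\Delta)\), with \(\Delta\) viewed as a space over~\(X\) via~\(b\).

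Given also a map \(s\colon X\to E\), embed~\(\Delta\) as an open subset of \(E\tZ X\) by \((v,x)\mapsto(s(x)+v,x)\). We obtain a correspondence \(\Psi(s,b)\) from \(X\) to itself. The same construction with a parameter shows that homotopies of~\(s\) and proper homotopies of~\(b\) give bordisms.

For \(s=0\) and \(b=p\), the class of~\(F\) extends by zero to the Thom class of \(E\tZ X\). Thus \(\Psi(0,p)\sim\Id_X\) by Lemma~\ref{lem:extend} and Thom modification.

The zero section is linearly homotopic to~\(i\), and \(p\) is properly homotopic to \(rip\). Put
\[
b_t(v,x)\defeq r(i(x)+tv),\qquad t\in[0,1],
\]
so that \(b_0=rip\). This homotopy is proper. Indeed, if \(b_t(v,x)\) lies in a compact set~\(L\), then \(\varrho(ri(x))\in\varrho(L)\) and \(h(ri(x))\le\max_Lh+1\). By \eqref{eq:compact} and the properness of~\(ri\), this confines~\(x\) to a compact set. Therefore \(\Id_X\sim\Psi(i,b_1)\).

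The underlying space of \(\Psi(i,b_1)\) is an open subset of \(U\tZ X\), and its backward map is the restriction of \(r\circ\pr_U\). By Lemma~\ref{lem:extend}, it is equivalent to a split correspondence.
\end{proof}

\subsection{Absolute neighbourhood retracts}

Following \cite[\S3]{EMemb}, we say that there are \emph{enough vector bundles} if, for each \(z\in Z\), each irreducible representation of~\(\Grd_z^z\) occurs in~\(E_z\) for some complex vector bundle~\(E\) over~\(Z\). A vector bundle is \emph{full} if it does this for all \(z\) and all irreducible representations at once. A compact group has enough vector bundles, and a finite group has a full one.

A space~\(X\) is an \emph{ANR of compact type} if there are an ANR~\(X'\) and an open subset \(W\subseteq Z\) such that \(X=\varrho^{-1}(W)\subseteq X'\) and the closure of~\(X\) in~\(X'\) is \(\Grd\)-compact. Taking \(W=Z\), this includes all \(\Grd\)-compact ANRs.

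\begin{theorem}
\label{the:ANR}
A space~\(X\) is tame in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(X\) is an ANR of compact type and there are enough vector bundles;
\item \(X\) is an ANR, \(\Grd\backslash X\) has finite covering dimension, and there is a full vector bundle.
\end{enumerate}
\end{theorem}

The two cases parallel those of the embedding theorem for smooth manifolds in~\cite{EMemb}. The patching argument below is of the kind used there and by Mostow~\cite{Mostow}.

\begin{proof}
In case~(b), put \(X'=X\) and \(W=Z\). Let \(i\colon X'\to O\subseteq\Hils\) and \(r\colon O\to X'\) exhibit~\(X'\) as an ANR, and choose \(h\) and~\(\epsilon\) on~\(X'\) as in Lemma~\ref{lem:tube}. It suffices to find a vector bundle~\(E\) and maps \(j\colon X\to E\) and \(a\colon E\to\Hils\) with
\begin{equation}
\label{eq:approx}
\norm{aj(x)-i(x)}\le\epsilon(x)\qquad\text{for all \(x\in X\).}
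\end{equation}
To see this, let \(U\defeq a^{-1}(O)\cap\varrho^{-1}(W)\). Then \(j\) maps \(X\) into~\(U\), and \(ra\) maps \(U\) into~\(X\). Applying~\(r\) to the segment from \(i(x)\) to \(aj(x)\) gives a homotopy from the identity to \(raj\). It changes~\(h\) by at most~\(1\), so it is proper on~\(X\) by~\eqref{eq:compact}. Hence Theorem~\ref{the:ENR} applies.

We first solve the problem locally. Let \(x\in X'\) and \(z=\varrho(x)\). By the Peter--Weyl Theorem, there is a \(\Grd_z^z\)-equivariant finite rank orthogonal projection~\(q\) on~\(\Hils_z\) with \(\norm{qi(x)-i(x)}<\epsilon(x)\). Shrinking~\(q\), we may assume that its range is generated by \(qi(x)\). This range then contains each irreducible representation~\(\rho\) at most \(\dim\rho\) times. It embeds in the fibre~\(V_z\) of a complex vector bundle~\(V\). If \(V_0\) is full and of rank at most~\(N\), then \(V=V_0^N\) works for all~\(x\).

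Choose an equivariant partial isometry \(V_z\to\Hils_z\) with range projection~\(q\), and extend it to an equivariant bundle map \(c\colon V\to\Hils\). Then
\begin{equation}
\label{eq:local}
\norm{cc^*i(x')-i(x')}<\epsilon(x')
\end{equation}
for all~\(x'\) in an invariant open neighbourhood of~\(x\).

In case~(a), finitely many such neighbourhoods cover the closure of~\(X\). Let \(c_k\colon V_k\to\Hils\) be the associated maps and let \((\varphi_k)\) be a subordinate invariant partition of unity. Put
\[
E\defeq\bigoplus_kV_k,\qquad j(x)\defeq\bigl(\varphi_k(x)c_k^*i(x)\bigr)_k,\qquad a\bigl((v_k)_k\bigr)\defeq\sum_kc_kv_k.
\]
Then \(aj(x)=\sum_k\varphi_k(x)c_kc_k^*i(x)\), and \eqref{eq:approx} follows from~\eqref{eq:local}.

In case~(b), let \(d=\dim\Grd\backslash X\), and let \(\iota\colon X\to\R^m\) induce a closed embedding of \(\Grd\backslash X\). By Ostrand's Theorem~\cite{Ostrand}, our open cover of \(\Grd\backslash X\) has an open refinement that is a union of \(d+1\) discrete families, indexed by disjoint sets \(J_0,\dots,J_d\). Let \((\varphi_k)\) be a subordinate partition of unity, and let \(c_k\colon V\to\Hils\) satisfy \eqref{eq:local} on \(\supp\varphi_k\).

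For fixed~\(l\), the sets \(\iota(\supp\varphi_k)\) with \(k\in J_l\) form a discrete family of closed subsets of~\(\R^m\). So there are continuous functions~\(\psi_k\) on~\(\R^m\) that equal~\(1\) on these sets and whose supports form a discrete family for \(k\in J_l\). Put \(E\defeq\R^m\oplus V^{d+1}\) and
\[
j(x)\defeq\Bigl(\iota(x),\Bigl(\sum_{k\in J_l}\varphi_k(x)c_k^*i(x)\Bigr)_{l}\Bigr),\qquad
a\bigl(w,(v_l)_l\bigr)\defeq\sum_{l=0}^d\sum_{k\in J_l}\psi_k(w)c_kv_l.
\]
If \(k\in J_l\) and \(\varphi_k(x)\ne0\), then \(\psi_k(\iota(x))=1\), and \(\psi_{k'}(\iota(x))=0\) for all other \(k'\in J_l\). Hence again \(aj(x)=\sum_k\varphi_k(x)c_kc_k^*i(x)\).
\end{proof}

\begin{corollary}
\label{cor:examples}
The following spaces are tame:
\begin{enumerate}[label=\textup{(\alph*)}]
\item any space with a normally non-singular map to \(Z\times[0,\infty)\), with no condition on its vector bundles;
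\item for a compact group~\(G\), any compact \(G\)-ANR in the usual sense;
\item for a compact Lie group, any finite-dimensional space with finitely many orbit types whose fixed-point sets under closed subgroups are locally contractible;
\item \(X_0\times Z\) for \(\Grd=\Gamma\ltimes Z\), where \(\Gamma\) is a countable discrete group, \(X_0\) and~\(Z\) are countable, locally finite, finite-dimensional \(\Gamma\)-simplicial complexes, and the stabilisers in~\(Z\) are finite of bounded order.
\end{enumerate}
\end{corollary}

In~(d) we may take \(\Gamma\) finite and \(Z\) a point.

\begin{proof}
In~(a), \(X\) is the zero section of a vector bundle whose total space is open in some \(E\times[0,\infty)\). So it is an ENR. The spaces in~(c) are ENRs by Jaworowski's Theorem~\cite{Jaworowski}.

In~(b), choose functions \(f_n\colon X\to[0,1]\) that separate points. Then \(x\mapsto(g\mapsto2^{-n}f_n(g^{-1}x))_n\) is a closed embedding into \(L^2(G)^\infty\). So \(X\) is a neighbourhood retract in this Hilbert space, and Theorem~\ref{the:ANR}(a) applies.

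In~(d), there is a full vector bundle by \cite[\S2]{LO}. By Theorem~\ref{the:ANR}(b), it suffices to retract a neighbourhood of~\(X_0\) in the \(\ell^2\)-space of its vertex set equivariantly onto~\(X_0\). Let \(d=\dim X_0\), and let \(\delta(v)\) be the distance from~\(v\) to the closed subset~\(X_0\). If \(\delta(v)<1/(4d+4)\), put \(w_k\defeq\max\{\operatorname{Re}v_k-2\delta(v),0\}\). There is \(x\in X_0\) with \(\norm{v-x}\le2\delta(v)\). Then \(w_k>0\) implies \(x_k>0\), so \(w\) is supported on a simplex. Some \(x_k\) is at least \(1/(d+1)\), so \(w\neq0\). Thus \(v\mapsto w/\sum_kw_k\) is the required retraction.
\end{proof}

\section{Comparison to Kasparov theory}
\label{sec:comparison}

We begin with the exact criterion. Then we treat spaces without local regularity, and we end with counterexamples.

\begin{theorem}
\label{the:main}
Let \(\Grd\) be a proper, second countable, locally compact groupoid with Haar system, and let \(X\) be a second countable, locally compact \(\Grd\)-space. The following are equivalent:
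\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X\) is tame;
\item \(X\) is a retract of an ENR in the category \(\GKK^0_\Grd\);
\item the map \eqref{eq:compare_B} is bijective for all \(Y\) and~\(B\);
\item the map \eqref{eq:compare_B} is surjective for \((Y,B)=(Z,\Cz(X))\) and injective for \((Y,B)=(X,\Cz(Z))\);
\item the map \eqref{eq:compare} is bijective for all~\(Y\), and \(\Cz(X)\) is a retract in \(\KK^\Grd_0\) of \(\Cz(P)\) for some ENR~\(P\).
\end{enumerate}
If \(\Id_X\sim\Theta\) with \(\Theta\) split, then the inverse of \eqref{eq:compare_B} is \(\alpha\mapsto\Theta\cdot\alpha\).
\end{theorem}

\begin{proof}
Let \(\Id_X\sim\Theta\) with \(\Theta\) split. Lemma~\ref{lem:split} gives
\[
\KK(\Theta\cdot\alpha)=\KK(\Theta)\otimes\alpha=\alpha,\qquad
\Theta\cdot\KK(\Psi)\sim\Theta\inpro\Psi\sim\Id_X\inpro\Psi=\Psi.
\]
Hence (i) implies~(iii), with the inverse as stated. Clearly, (iii) implies~(iv).

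Assume~(iv). The identity of \(\Cz(X)\) is the class of a correspondence \((E,U,r,\theta)\) from \(X\) to~\(Z\) with coefficients \(\Cz(X)\). Here \(U\subseteq E\) is open and \(\theta\in\RK^0_X(U;\Cz(X))=\RK^0_X(U\tZ X)\). The split correspondence \([U,r,\theta]\) from \(X\) to~\(X\) has the same Kasparov class. By injectivity, it is equivalent to~\(\Id_X\). This proves~(i).

Theorem~\ref{the:ENR} and Corollary~\ref{cor:retract} show that (ii) implies~(i).

Assume~(v). Since \(P\) is tame, \eqref{eq:compare} is bijective with source~\(P\) as well. So both morphisms in the retraction lift to correspondences. Their product is~\(\Id_X\) by injectivity for \(Y=X\). This proves~(ii).

It remains to deduce~(v) from~(i). Bijectivity is already proved, so we must construct~\(P\). Let \(\Id_X\sim[U,r,\theta]\) and let \(A\subseteq U\tZ X\) be a support of~\(\theta\). Then \(A'\defeq\pr_U(A)\) is closed in~\(U\), and \(r\) is proper on~\(A'\).

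Choose exhaustion functions \(h_U\) and~\(h_X\). There is a continuous function \(\phi\colon\R\to\R\) such that \(k\defeq h_U-\phi\circ h_X\circ r\) is at most~\(0\) on~\(A'\). Composing~\(k\) with a cut-off function gives an invariant function \(\chi\colon U\to[0,1]\) that is \(1\) where \(k\le1\) and \(0\) where \(k\ge2\). By \eqref{eq:compact}, \(r\) is proper on \(\supp\chi\).

Let \(N\defeq\chi^{-1}(1)\) and \(O\defeq\{k<1\}\), so that \(A'\subseteq O\subseteq N\). The projection \(A\to N\) is proper. So the Fredholm family representing~\(\theta\) also defines a class in \(\RK^0_N(O\tZ X)\). This gives a correspondence~\(\Phi\) from \(N\) to~\(X\) with \((r|_N)^*\inpro\Phi\sim[U,r,\theta]\) by Lemma~\ref{lem:extend}. Hence \((r|_N)^*\colon\Cz(X)\to\Cz(N)\) is a split monomorphism in~\(\KK^\Grd\).

The space \(P_0\defeq U\times[0,1)\setminus N\times\{0\}\) is an ENR. Extend functions on \(X\times(0,1)\) by zero to \(X\times\R\), and define
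\[
\lambda\colon\Cz\bigl(X\times(0,1)\bigr)\to\Cz(P_0),\qquad
(\lambda f)(u,t)\defeq f\bigl(r(u),\,t+1-\chi(u)\bigr).
\]
If \(f\) has compact support, then so has~\(\lambda f\): on its support, \(\chi(u)>0\), \(r(u)\) stays in a compact set, \(t\) stays away from~\(1\), and \(t+1-\chi(u)\) stays away from~\(0\). Following~\(\lambda\) by restriction to the closed subset \(N\times(0,1)\) gives the suspension of \((r|_N)^*\). So \(\lambda\) is a split monomorphism as well. By Bott periodicity, \(P\defeq P_0\times\R\) has the required property.
\end{proof}

\subsection{Spaces without local regularity}

For a closed subset~\(X\) of a space~\(Q\), let
\[
X^\sharp\defeq\bigl(Q\times[0,1)\setminus X\times\{0\}\bigr)\times\R.
\]
This contains \(X\times(0,1)\times\R\cong X\times\C\) as a closed subset. Restriction to this subset, followed by the inverse Bott isomorphism, is the class of a correspondence~\(\kappa\) from \(X^\sharp\) to~\(X\).

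We shall use that an extension of separable \(\Grd\)-\(\mathrm C^*\)-algebras with an equivariant completely positive contractive section induces six-term exact sequences for \(\KK^\Grd\) in both variables; see \cite{CuS} and, for groupoids, \cite{LeGall,Tu}.

\begin{lemma}
\label{lem:sharp}
If the anchor map of~\(X\) is open, then \(\KK(\kappa)\) is invertible.
\end{lemma}

\begin{proof}
The kernel of the restriction map is \(\Cz\bigl((Q\setminus X)\times[0,1)\times\R\bigr)\), which is contractible. So it suffices to find an equivariant completely positive contractive section. We construct such a section~\(\sigma\) for \(\Cz(Q)\to\Cz(X)\) and then tensor it with the identity on \(\Cz((0,1)\times\R)\).

The positive measures on~\(X\) of mass at most~\(1\) form a compact convex metrisable set, which embeds affinely in~\(\ell^2\). Let \(h\) be an exhaustion function on~\(Q\). For \(q\in Q\), let \(S(q)\) be the closed convex hull of~\(0\) and the point masses~\(\delta_x\) for those \(x\in X\) with \(\varrho(x)=\varrho(q)\) and \(\abs{h(x)-h(q)}<1\).

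Since the anchor map of~\(X\) is open, \(S\) is lower semicontinuous. It remains so if we replace \(S(q)\) by \(\{\delta_q\}\) for~\(q\) in the closed subset~\(X\). By Michael's Selection Theorem~\cite{Michael}, a lower semicontinuous family of non-empty closed convex subsets of a Banach space over a paracompact space has a continuous selection. Let \(q\mapsto\nu_q\) be one. Since \(S(gq)=g_*S(q)\), averaging makes it equivariant.

Put \((\sigma f)(q)\defeq\int f\,\mathrm d\nu_q\). This map is equivariant, \(\Cz(Z)\)-linear, positive and contractive, and \((\sigma f)|_X=f\). It preserves compact supports by~\eqref{eq:compact}.
\end{proof}

\begin{theorem}
\label{the:model}
Assume that \(X\) has an open anchor map and embeds in a vector bundle over~\(Z\), or that \(\Grd\) is the trivial group. Then there are an ENR~\(P\) and a correspondence from \(P\) to~\(X\) that is invertible in~\(\KK^\Grd\). For all \(Y\) and~\(B\), it induces a bijection
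\[
\KK^\Grd_*\bigl(\Cz(X),\Cz(Y,B)\bigr)\cong\GKK^*_\Grd(P,Y;B).
\]
\end{theorem}

\begin{proof}
A locally compact subset~\(X\) of a vector bundle is closed in an open subset~\(Q\) of that bundle. Then \(P\defeq X^\sharp\) is an ENR, and Lemma~\ref{lem:sharp} applies.

Let \(\Grd\) be trivial. By the Universal Coefficient Theorem, \(\Cz(X)\) is \(\KK\)-equivalent to \(\Cz(X')\) for a finite-dimensional space~\(X'\) \cite[\S23.10]{Blackadar}. This space embeds in a Euclidean space. So the first case gives an ENR~\(P\) with \(\Cz(P)\) equivalent to \(\Cz(X)\). The equivalence comes from a correspondence because \(P\) is tame.

In both cases, the last claim follows from Theorem~\ref{the:main} for~\(P\).
\end{proof}

For a compact Lie group, this covers all finite-dimensional spaces with finitely many orbit types, by Mostow's Embedding Theorem~\cite{Mostow}.

\begin{remark}
On the spaces in Theorem~\ref{the:model}, \(X\mapsto P\) is a fully faithful left adjoint of the functor~\eqref{eq:compare}. Hence the Kasparov category of these spaces is the localisation of the category of correspondences at the \(\KK^\Grd\)-equivalences.
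\end{remark}

If \(X\) does not embed in a vector bundle, we can still exhaust~\(X^\sharp\) by tame spaces.

\begin{lemma}
\label{lem:exhaust}
Assume that there are enough vector bundles. Then each space~\(X\) is closed in a space~\(Q\) for which \(X^\sharp\) is an increasing union of open subsets~\(P_n\), each properly homotopy equivalent to an ENR.
\end{lemma}

\begin{proof}
Let \(x\ne x'\) lie over the same point \(z\in Z\). If they lie in different orbits, an invariant function separates them. Otherwise \(x'=gx\) with \(g\in\Grd_z^z\). By the Peter--Weyl Theorem, some irreducible representation of~\(\Grd_z^z\) has a vector that is fixed by the stabiliser of~\(x\) and not by~\(g\). We may place this vector in a fibre~\(E_z\) and extend it to a map \(X\to E\), which separates \(x\) and~\(x'\).

By second countability, countably many maps \(f_k\colon X\to E_k\) separate all such pairs. Rescale them to take values in the closed unit disc bundles~\(D_k\). Together with an exhaustion function, they define a proper injection of~\(X\) into
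\[
Q\defeq[0,\infty)\times(D_1\tZ D_2\tZ\cdots).
\]

Let \(p_n\) be the projection onto the ENR \(Q_n\defeq[0,\infty)\times(D_1\tZ\cdots\tZ D_n)\). It is proper, so \(X_n\defeq p_n(X)\) is closed in~\(Q_n\), and \(X_n^\sharp\) is an ENR. Let \(P_n\subseteq Q\times[0,1)\times\R\) be the preimage of~\(X_n^\sharp\). These sets increase. Their union is~\(X^\sharp\) because \(X=\bigcap_np_n^{-1}(X_n)\). Scaling the remaining disc coordinates to zero shows that \(P_n\to X_n^\sharp\) is a proper homotopy equivalence.
\end{proof}

\begin{theorem}
\label{the:no_coefficients}
Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\Grd\) is the trivial group;
\item \(X\) has an open anchor map and embeds in a vector bundle over~\(Z\);
\item \(X\) has an open anchor map and is \(\Grd\)-compact, and there are enough vector bundles.
\end{enumerate}
Then \eqref{eq:compare} is bijective for all~\(Y\) if and only if \(X\) is tame.
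\end{theorem}

\begin{proof}
Assume that \eqref{eq:compare} is bijective for all~\(Y\). By Theorem~\ref{the:main}, it suffices to show that \(\Cz(X)\) is a retract of \(\Cz(P)\) for an ENR~\(P\). In cases (a) and~(b), this follows from Theorem~\ref{the:model}.

In case~(c), use Lemmas \ref{lem:sharp} and~\ref{lem:exhaust}. By surjectivity, \(\KK(\kappa)^{-1}\) is the class of a correspondence \((E,M,b,\xi)\) from \(X\) to~\(X^\sharp\). A support of~\(\xi\) is proper over~\(X\), hence \(\Grd\)-compact. So it lies in \(E\tZ P_n\) for some~\(n\). By Lemma~\ref{lem:extend}, \(\KK(\kappa)^{-1}\) factors through the inclusion \(\Cz(P_n)\to\Cz(X^\sharp)\). Thus \(\Cz(X)\) is a retract of \(\Cz(P_n)\), and \(P_n\) is properly homotopy equivalent to an ENR.
\end{proof}

For a compact group, the exhaustion determines Kasparov theory for arbitrary spaces, up to an extension.

\begin{corollary}
\label{cor:Milnor}
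Let \(G\) be a compact group, let \(X\) and~\(Y\) be any spaces, and let \(P_n\) be as in Lemma~\textup{\ref{lem:exhaust}}. There is an exact sequence
\[
0\to\varprojlim\nolimits^1\GKK^{*+1}_G(P_n,Y)\to\KK^G_*\bigl(\Cz(X),\Cz(Y)\bigr)\to\varprojlim\GKK^*_G(P_n,Y)\to0.
\]
\end{corollary}

\begin{proof}
Choose an approximate unit for \(\Cz(X^\sharp)\) of invariant functions \(u_n\in\Cz(P_n)\) with values in \([0,1]\). Multiplication by~\(u_n\) gives equivariant completely positive contractions \(\Cz(X^\sharp)\to\Cz(P_n)\) that converge pointwise to the identity. By \cite[\S2.4]{MN}, an inductive system with such maps has a Milnor sequence in the first variable of~\(\KK^G\). Now apply Lemma~\ref{lem:sharp}, and Theorem~\ref{the:main} for the tame spaces~\(P_n\).
\end{proof}

\subsection{Counterexamples}

The first result shows that some form of local contractibility is unavoidable.

\begin{proposition}
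\label{pro:semilocal}
Let \(\Grd\) be trivial and let \(X\) be compact. If \eqref{eq:compare} is bijective for all~\(Y\), then each point of~\(X\) has a neighbourhood whose inclusion into~\(X\) is null-homotopic. In particular, bijectivity fails for the Cantor set and for the Hawaiian earring.
\end{proposition}

\begin{proof}
Fix \(x\in X\). Consider germs at~\(x\) of maps to~\(X\), and call two germs homotopic if they are freely homotopic on some neighbourhood of~\(x\).

Let \((E,M,b,\xi)\) be a correspondence of degree~\(0\) from \(X\) to itself, and let \(M_x\subseteq E\) be the fibre of~\(M\) over~\(x\). Each \(e\in M_x\) defines a germ \(x'\mapsto b(e,x')\), whose homotopy class is locally constant in~\(e\). So \(M_x\) is a disjoint union of open sets~\(M_x^\gamma\), indexed by the homotopy classes~\(\gamma\). Since \(X\) is compact, \(\xi\in\K^0(M)\). Restrict~\(\xi\) to~\(M_x^\gamma\) and extend by zero to get an integer \(n_\gamma\in\K^0(E)\cong\Z\).

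Thom modification does not change~\(n_\gamma\). For a bordism, the same construction gives a class in \(\K^0(E\times[0,1])\), which restricts to the numbers~\(n_\gamma\) of the two ends. So \(n_\gamma\) depends only on the equivalence class of the correspondence.

For~\(\Id_X\), the class~\(\gamma\) of the identity germ has \(n_\gamma=1\). For a split correspondence, only constant germs occur. Since \(X\) is tame by Theorem~\ref{the:no_coefficients}, the identity germ is homotopic to a constant one.
\end{proof}

The next two examples show that neither finiteness condition in Corollary~\ref{cor:examples}(c) can be dropped, even for smooth manifolds.

\begin{example}
Let \(\Grd\) be trivial, let \(X=\bigsqcup_{n\ge1}\Sphere^{2n}\), and let \(\beta_n\in\K^0(X)\) be the Bott class of~\(\Sphere^{2n}\). The group \(\KK_0(\Cz(X),\C)=\prod_n\K_0(\Sphere^{2n})\) has an element that pairs non-trivially with every~\(\beta_n\).

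Let \((E,M,b,\xi)\) be a correspondence from~\(X\) to a point. For \(2n>\dim E\), the map \(b^{-1}(\Sphere^{2n})\to\Sphere^{2n}\) is null-homotopic for dimension reasons. Then \(b^*(\beta_n)\cdot\xi=0\), so the correspondence pairs trivially with~\(\beta_n\). Hence \eqref{eq:compare} is not surjective.
\end{example}

\begin{example}
Let \(\Grd=\T\) be the circle group and let \(X=\bigsqcup_p\T/C_p\), where \(C_p\) runs through the subgroups of prime order. The Dirac operators on these circles define \(\alpha\in\KK^\T_1(\Cz(X),\C)\). Restrict to~\(C_p\), which acts trivially on \(\T/C_p\). Then \(\alpha\) pairs with a generator of \(\K^1(\T/C_p)\) to give \(\pm1\) in the representation ring \(R(C_p)\).

Suppose that \(\alpha\) comes from \((E,M,b,\xi)\). Choose~\(p\) dividing no non-zero weight of~\(E\), so that \(E^{C_p}=E^\T\). The set \(M_p\defeq b^{-1}(\T/C_p)\) has no \(\T\)-fixed point, so \(C_p\) acts freely on it. The above pairing lies in the image of an \(R(C_p)\)-linear map \(\K^0_{C_p}(M_p)\to R(C_p)\). By the Localisation Theorem \cite[\S4]{Segal}, all characters in this image vanish at a generator of~\(C_p\). This is a contradiction, so \eqref{eq:compare} is not surjective.
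\end{example}

Emerson and Meyer exhibit a bundle of tori over the circle that lacks enough vector bundles, and show that this obstructs embedding theorems~\cite{EMemb}. Such a lack always obstructs the comparison theorem itself.

\begin{theorem}
\label{the:enough}
The following are equivalent for~\(\Grd\):
\begin{enumerate}[label=\textup{(\roman*)}]
\item there are enough vector bundles;
\item \eqref{eq:compare} is bijective for all ANRs~\(X\) of compact type and all~\(Y\);
\item \eqref{eq:compare} is surjective for all ANRs~\(X\) of compact type and \(Y=Z\).
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{the:ANR} and~\ref{the:main} show that (i) implies~(ii), and (ii) contains~(iii).

Suppose that (i) fails at \(z\in Z\). Let \(N\subseteq\Grd_z^z\) be the common kernel of the representations~\(E_z\), for all vector bundles~\(E\) over~\(Z\). The complex ones among these are closed under sums, tensor products and conjugation. So \(N\) is non-trivial by the Stone--Weierstrass Theorem. Choose an irreducible representation~\(\rho\) of~\(\Grd_z^z\) that is non-trivial on~\(N\). Since \(N\) is normal, \(\rho\) has no non-zero \(N\)-fixed vector.

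The representation~\(\rho\) occurs in the fibre at~\(z\) of the Hilbert bundle \(\Hils=L^2(\Grd)\). Extend the projection onto one copy of it to an equivariant continuous family~\(T\) of self-adjoint compact operators. On an open neighbourhood~\(W'\) of~\(z\) we have \(\norm{T^2-T}<1/4\). There, functional calculus gives a continuous family~\(q\) of finite rank projections, whose rank we may assume constant. Its range is a complex vector bundle~\(V\) over~\(W'\) with \(V_z=\rho\).

The sphere bundle of~\(V\) is a retract of \(\{v\in\Hils|_{W'}\mid qv\ne0\}\), so it is an ANR. Let \(W\ni z\) be open with \(\Grd\)-compact closure in~\(W'\). The part~\(X\) of the sphere bundle over~\(W\) is an ANR of compact type. Compose Bott periodicity, the open embedding \(X\times\R\subseteq V|_W\), the inverse Thom isomorphism and the inclusion \(W\subseteq Z\). This gives a class in \(\KK^\Grd_1(\Cz(X),\Cz(Z))\). Its fibre at~\(z\) is the fundamental class of the sphere~\(X_z\), which is non-zero.

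Now let \((E,M,b,\xi)\) be any correspondence from \(X\) to~\(Z\). The group~\(N\) fixes~\(E_z\) pointwise and has no fixed point in~\(X_z\). So \(M_z\) is empty, and the Kasparov class of the correspondence has zero fibre at~\(z\). Thus (iii) fails.
\end{proof}

Finally, the coefficients in Theorem~\ref{the:main} and the openness assumption in Theorem~\ref{the:no_coefficients} are needed.

\begin{example}
\label{exa:not_open}
Let \(\Grd=Z=[0,1]\), with identity arrows only, and let \(X=\{0\}\). For a space~\(Y\), let \(Y'\) be the interior in~\(Y\) of the fibre over~\(0\). An open subset of \(E\tZ Y\) maps to~\(X\) if and only if it lies over~\(Y'\). So correspondences from \(X\) to~\(Y\) are non-equivariant correspondences from a point to~\(Y'\), and \(\GKK^*_\Grd(X,Y)=\K^*(Y')\) by \cite[\S2.4]{EM}.

In a Kasparov cycle on which \(\Cz(X)=\C\) acts unitally, the coordinate function of~\(Z\) annihilates the Hilbert module. So all inner products lie in \(\Cz(Y')\), and the Kasparov group is \(\K^*(Y')\) as well. Thus \eqref{eq:compare} is bijective for all~\(Y\).

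But no non-empty open subset of a vector bundle over~\(Z\) maps to~\(X\). Hence all split correspondences with source~\(X\) are empty. Since \(\Id_X\neq0\), the space~\(X\) is not tame.
\end{example}

\section{Outlook and concluding remarks}
\label{sec:outlook}

Theorem~\ref{the:main} gives the exact range of the comparison theorem with coefficients, for every proper groupoid. Without coefficients, one question remains. Let \(X\) have an open anchor map and fall under none of the cases of Theorem~\ref{the:no_coefficients}. An example is a non-compact space with a compact group action that embeds in no finite-dimensional representation. We do not know whether bijectivity of \eqref{eq:compare} for all~\(Y\) forces such a space to be tame. By Theorem~\ref{the:main}(v), it does if \(\Cz(X)\) is a retract in Kasparov theory of \(\Cz(P)\) for an ENR~\(P\).

We have proved the comparison theorem for simplicial complexes without constructing the symmetric duals asked for in \cite[\S5]{EM}. Such duals would still be useful, because Euler characteristics and Lefschetz invariants are defined through the first duality isomorphism, which plays no role here.

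The counterexamples have two sources. The backward map of a correspondence must be defined on an open set, and a single vector bundle over~\(Z\) must serve for the whole correspondence. Theorem~\ref{the:model} removes the first difficulty for embeddable spaces with open anchor map. For compact groups, Corollary~\ref{cor:Milnor} removes the second up to an extension problem. A description of all Kasparov classes by single geometric cycles would need vector bundles that are defined only locally and whose rank may grow.

\end{document}
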